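\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\Sigma}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sol}{\mathcal{S}ol}
\newcommand{\ID}{\mathcal{ID}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\g}{{\tilde g}}
\newcommand{\h}{{\tilde h}}
\newcommand{\m}{{\tilde m}}
\newcommand{\tk}{{\tilde k}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
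\newtheorem{remark}[thm]{Remark}

\title[Well-posedness for the linearised Einstein equation]{A short proof of well-posedness for the linearised Einstein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a globally hyperbolic vacuum spacetime, the linearised Einstein equation defines a map from compactly supported initial data modulo gauge to spatially compact solutions modulo gauge.
A theorem of Lindblad Petersen states that this map is an isomorphism of LF-spaces, both for smooth data and for data of any real Sobolev regularity.

We give a simpler proof.
The isomorphism is read off from one continuous solution operator, and the topology of the quotients from one continuous projection on the initial data.
Neither unique continuation nor elliptic regularity is needed.

We also give a short proof of the accompanying splitting theorem for the linearised constraint equations on closed scalar flat manifolds.
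\end{abstract}

\keywords{linearised Einstein equation, Cauchy problem, linearised constraint equation, LF-space}
\subjclass[2020]{Primary 83C35; Secondary 35L15, 46A13}
\maketitle
\tableofcontents

\section{Introduction}

A weak gravitational wave on a vacuum spacetime $(M,g)$ is described by a symmetric tensor $h$ with
\[
 D\Ric(h)=0.
\]
Its initial data on a Cauchy hypersurface $\S$ are the variations $(\h,\m)$ of the first and second fundamental forms, which satisfy the linearised constraint equation $D\Phi(\h,\m)=0$.
The wave gauge method of Choquet-Bruhat \cite{FB52} shows that smooth data of this kind determine $h$ up to a gauge solution $\L_Vg$, see Fischer and Marsden \cite{FM79} and Fewster and Hunt \cite{FH13}.
One therefore has a bijection
\[
 \frac{\text{Initial data on }\S}{\text{Gauge producing initial data}}
 \longrightarrow
 \frac{\text{Solutions on }M}{\text{Gauge solutions}}.
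\]
The main theorem of Lindblad Petersen \cite[Thm.~4.18]{LP18} says that, for compactly supported data of any Sobolev index $k\in\R\cup\{\infty\}$, this is an isomorphism of locally convex spaces and that both sides are LF-spaces.
Our aim is a simpler proof of this statement, which appears below as Theorem~\ref{thm:main}.

The proof in \cite{LP18}, the only one known to us, first treats data supported in a fixed compact set.
It shows that the gauge subspaces are closed, using elliptic theory and Aronszajn's unique continuation theorem, and applies the open mapping theorem.
It then passes to the limit by comparing subspace, quotient and inductive limit topologies.
A further elliptic argument on each time slice gives the regularity of the gauge vector field.
We replace these steps by three observations.
\begin{itemize}
\item The wave gauge gives a continuous solution operator \emph{before} any quotient is taken. The isomorphism follows at once, with no need to know that anything is closed.
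\item The regularity of $V$ follows from the classical formula for $\na^2V$ in terms of $\L_Vg$.
\item The gauge operator on $\S$ and the adjoint of $D\Phi$ both determine all second derivatives of their argument. A single argument then gives generalised inverses of the gauge operator and of $D\Phi$, and hence a projection that solves the constraints and fixes the gauge. Its image is a copy of the quotient. This proves closedness and the LF-property together.
\end{itemize}
Beyond textbook facts we use two results, both stated in Appendix~\ref{app}: well-posedness for linear wave equations, and boundedness of the averaged Poincar\'e integral on a Euclidean ball.
No result of \cite{LP18} is used.

The LF-property does need an argument, since closed subspaces of LF-spaces can fail to have it \cite{KR70}.
In \cite[Lemmas~2.1 and~2.2]{LP18} it rests on the assertion that a convergent net of compactly supported sections is supported in a single compact set.
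On a non-compact manifold this holds for sequences but not for nets.
Our proof does not involve this assertion.

Several ingredients are borrowed.
Sections~\ref{sec:ex} and~\ref{sec:un} are a condensed form of the wave gauge argument of \cite{FH13,LP18}, and the use of trace-reversed normal components can be found in Hintz \cite{Hin23}.
The relation between gauge transformations and the adjoint of $D\Phi$, and the resulting splitting for compact $\S$, are due to Moncrief \cite{Mon75}.
Solutions of the linearised constraints with controlled support go back to Corvino \cite{Cor00} and Chru\'sciel and Delay \cite{CD03}.
Local inverses modulo finite rank, as in Lemma~\ref{le:local}, are constructed in much greater generality by Isett, Mao, Oh and Tao \cite{IMOT25}, following Bogovski\u{\i} and Reshetnyak.
Our direct proof of the special case adapts the proof of Korn's inequality in \cite{DL76}.
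The algebraic identity at the end of Lemma~\ref{le:correct} is standard in the theory of generalised inverses, cf.\ \cite{Atk53}.

Sections~\ref{sec:spaces} and~\ref{sec:lin} fix the function spaces and the equations.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:wp}.
In Section~\ref{sec:split}, which is independent of Section~\ref{sec:wp}, we reduce the second main result of \cite{LP18} to the Poisson equation and the Berger--Ebin splitting.

\section{The function spaces}\label{sec:spaces}

Until the end of Section~\ref{sec:wp}, $(M,g)$ is a smooth globally hyperbolic spacetime of dimension $n+1\geq3$ with $\Ric(g)=0$.
We fix a smooth spacelike Cauchy hypersurface $\S$ and a Cauchy temporal function $t$ having $\S$ as a level set, see \cite{BS06}.
The gradient lines of $t$ identify $M$ with $t(M)\times\S$, and parallel transport along them identifies each tensor bundle $E\to M$ with the pull-back of $E|_\S$.
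Bundles are omitted from the notation when they are clear.

Let $k\in\R\cup\{\infty\}$ and let $K\subset\S$ be compact.
We write $H^k_K$ for the sections over $\S$ of Sobolev regularity $k$ with support in $K$, where $H^\infty_K=C^\infty_K$.
We write $CH^k_{J(K)}$ for the sections over $M$ that are supported in $J(K)=J^+(K)\cup J^-(K)$ and satisfy
\[
 \partial_t^ju\in C^0\big(t(M),H^{k-j}_{loc}(\S)\big)\qquad\text{for all }j\geq0.
\]
These are Fr\'echet spaces.
Their unions over all $K$, with the locally convex inductive limit topologies, are denoted by $H^k_c$ and $CH^k_{sc}$.
Exhausting $\S$ by compact sets shows that both are \emph{LF-spaces}, that is, strict inductive limits of sequences of Fr\'echet spaces.
The same holds for finite products such as
\[
 \X^k:=H^k_c(\S,S^2\S)\times H^{k-1}_c(\S,S^2\S),
\]
where $S^2$ denotes symmetric $(0,2)$-tensors.
Subspaces always carry the induced topology, and quotients the quotient topology.
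The value of a distribution $u$ on a test section $\varphi$ is written $u[\varphi]$.

The Fr\'echet spaces belonging to a fixed $K$ are called \emph{steps}.
A linear map is \emph{stepwise continuous} if it maps each step continuously into some step.
Such maps are continuous, and their sums and compositions are again stepwise continuous.
Examples are the restriction $CH^k_{sc}\to H^k_c$ to $\S$, and differential operators of order $m$ as maps $H^k_c\to H^{k-m}_c$ or $CH^k_{sc}\to CH^{k-m}_{sc}$.

If $P$ is a differential operator on $M$, then $(Pu)|_\S=\sum_jP_j(\partial_t^ju|_\S)$, with differential operators $P_j$ on $\S$ that are determined by the case of smooth $u$.
Linear differential identities along $\S$ therefore extend from smooth sections to $CH^k_{sc}$, and we only verify them in the smooth case.

\begin{lemma}\label{le:gain}
If $u\in CH^k_{sc}$ and $\na u\in CH^k_{sc}$, then $u\in CH^{k+1}_{sc}$.
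\end{lemma}
\begin{proof}
On $\R^n$, the norm $\|u\|_{H^{k+1}}$ is equivalent to $\|u\|_{H^k}+\sum_i\|\partial_iu\|_{H^k}$.
Hence $u\in C^0(t(M),H^{k+1}_{loc})$.
For $j\geq1$, we have $\partial_t^ju=\partial_t^{j-1}(\partial_tu)\in C^0(t(M),H^{k+1-j}_{loc})$.
\end{proof}

\section{The linearised equations}\label{sec:lin}

\subsection{The linearised Einstein equation}

We identify vectors with one-forms, put $\bar h:=h-\frac12\tr_g(h)g$ and write $\na\cdot{}$ for the divergence on $M$.
The linearisation of the Ricci tensor is \cite[Thm.~1.174]{Bes87}
\begin{equation}\label{eq:DRic}
 2D\Ric(h)=\Box_Lh+\L_{\na\cdot\bar h}\,g,
\end{equation}
where the Lichnerowicz operator $\Box_L$ equals $\na^*\na=-\tr_g\na^2$ plus a term of order zero.
Since $\Ric(g)=0$, we have the standard identities
\begin{equation}\label{eq:ids}
 D\Ric(\L_Vg)=0,\qquad
 \na\cdot\overline{D\Ric(h)}=0,\qquad
 \na\cdot\overline{\L_Vg}=-\na^*\na V.
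\end{equation}
The first two are the linearisations of diffeomorphism invariance and of the contracted Bianchi identity.
The third follows by commuting two derivatives.

The variation of the Levi-Civita connection is given by
\[
 C_h(X,Y,Z):=\tfrac12\big(\na_Xh(Y,Z)+\na_Yh(X,Z)-\na_Zh(X,Y)\big).
\]
With $R(X,Y)=\na^2_{X,Y}-\na^2_{Y,X}$, the first Bianchi identity yields the classical formula
\begin{equation}\label{eq:second}
 C_{\L_Vg}(X,Y,Z)=g\big(\na^2_{X,Y}V+R(V,X)Y,Z\big).
\end{equation}

\subsection{The linearised constraint equation}

Let $\nu$ be the future unit normal of $\S$.
Let $\g$ be the induced metric, with connection $\tilde\na$ and divergence $\dv$, and let $\tk(X,Y)=g(\na_X\nu,Y)$.
Here and below, $X$ and $Y$ are tangent to $\S$.
The variations of $\g$ and $\tk$ in the direction $h$ are
\begin{equation}\label{eq:pi}
 \h(X,Y)=h(X,Y),\qquad
 \m(X,Y)=-\tfrac12h(\nu,\nu)\tk(X,Y)-C_h(X,Y,\nu).
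\end{equation}
Indeed, $\tk(X,Y)=-\nu^\flat(\na_XY)$, and the variation of $\nu^\flat$ is $-\frac12h(\nu,\nu)\nu^\flat$.
This defines a stepwise continuous map
\[
 \pi:CH^k_{sc}(M,S^2M)\to\X^k,\qquad \pi(h):=(\h,\m).
\]

For $a\in S^2\S$, put $\tau a:=a-(\tr_\g a)\g$.
The bundle map $\tau$ is symmetric with eigenvalues $1$ and $1-n$, and is therefore invertible.
The constraint map is
\[
 \Phi(\g,\tk):=\big(\Scal(\g)-|\tk|^2+(\tr_\g\tk)^2,\ \dv\tau\tk\big).
\]
Of its linearisation we need only two properties.
First, the variation of $\Scal(\g)$ is $\dv\dv\tau\h-\g(\Ric(\g),\h)$, so that
\begin{equation}\label{eq:DPhi}
 D\Phi(\h,\m)=(\dv\dv\tau\h,\ \dv\tau\m)+P_1\h+P_0\m,
\end{equation}
with differential operators $P_i$ of order at most $i$.
Second, the Gauss and Codazzi equations say, for any metric, that $\Phi=(2\,\overline{\Ric}(\nu,\nu),\overline{\Ric}(\nu,\cdot)|_{T\S})$.
Linearising at a Ricci flat metric gives
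\begin{equation}\label{eq:GC}
 D\Phi(\pi(h))=\Big(2\,\overline{D\Ric(h)}(\nu,\nu),\ \overline{D\Ric(h)}(\nu,\cdot)|_{T\S}\Big).
\end{equation}

Any $a\in S^2M|_\S$ satisfies
\begin{equation}\label{eq:bar}
 \bar a(\nu,X)=a(\nu,X),\qquad
 \bar a(\nu,\nu)=\tfrac12\big(a(\nu,\nu)+\tr_\g(a|_{T\S})\big).
\end{equation}
Taking $a=\L_Vg$, we see that
\begin{equation}\label{eq:normal}
 V|_\S=0\quad\Longrightarrow\quad\overline{\L_Vg}(\nu,\cdot)=\na_\nu V\ \text{ on }\S.
\end{equation}

We finally compute the initial data of a gauge solution, up to lower order terms.

\begin{definition}
A differential operator $A$ from $\R\oplus T\S$ to $S^2\S\oplus S^2\S$ is of \emph{Korn type} if, for $u=(N,\beta)$,
\[
 Au=\big(\L_\beta\g+A_0u,\ \Hess(N)+A_1u\big),
\]
with differential operators $A_i$ of order at most $i$.
\end{definition}

\begin{lemma}\label{le:Q}
There is an operator $Q$ of Korn type such that $\pi(\L_Vg)=Q(N,\beta)$ whenever $V|_\S=N\nu+\beta$.
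\end{lemma}
\begin{proof}
For $h=\L_Vg$ we have $\h=\L_\beta\g+2N\tk$.
Insert \eqref{eq:second} and $\na_XY=\tilde\na_XY+\tk(X,Y)\nu$ into \eqref{eq:pi}.
The two terms containing $\na_\nu V$ cancel, and we are left with
\[
 \m(X,Y)=-g\big(\na_X\na_YV-\na_{\tilde\na_XY}V+R(V,X)Y,\ \nu\big).
\]
This involves only $V|_\S$.
Since $N=-g(V,\nu)$, it equals $\Hess(N)(X,Y)$ up to terms of order at most one.
\end{proof}

\section{Well-posedness of the Cauchy problem}\label{sec:wp}

Fix $k\in\R\cup\{\infty\}$.
As in \cite{LP18}, the spaces of solutions, gauge solutions, initial data and gauge producing initial data are
\begin{align*}
 \Sol^k&:=CH^k_{sc}(M,S^2M)\cap\ker(D\Ric),&
 \G^k&:=\{\L_Vg\mid V\in CH^{k+1}_{sc}\},\\
 \ID^k&:=\X^k\cap\ker(D\Phi),&
 \GP^k&:=\pi(\G^k).
\end{align*}
By \eqref{eq:ids} and \eqref{eq:GC}, we have $\G^k\subset\Sol^k$ and $\pi(\Sol^k)\subset\ID^k$.
Theorem~\ref{thm:wave} extends every section in $H^{k+1}_c(\S,TM|_\S)$ to a vector field in $CH^{k+1}_{sc}$.
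Lemma~\ref{le:Q} therefore gives
\begin{equation}\label{eq:GP}
 \GP^k=Q(H^{k+1}_c)\subset\ID^k.
\end{equation}

\subsection{Existence of solutions}\label{sec:ex}

The solution operator is defined on all of $\X^k$.
The constraints enter only afterwards.

\begin{lemma}\label{le:S}
For each $x\in\X^k$ there is exactly one $h=:Sx\in CH^k_{sc}$ with
\[
 \Box_Lh=0,\qquad\pi(h)=x,\qquad\bar h(\nu,\cdot)|_\S=0,\qquad\na\cdot\bar h|_\S=0.
\]
The linear map $S:\X^k\to CH^k_{sc}$ is stepwise continuous.
\end{lemma}
\begin{proof}
By \eqref{eq:bar}, the map $\rho(a):=(a|_{T\S},\bar a(\nu,\cdot))$ is a bundle isomorphism from $S^2M|_\S$ to $S^2\S\oplus T^*M|_\S$.
Put $u_0=h|_\S$ and $u_1=\na_\nu h|_\S$.
Up to first order differential operators on $\S$ applied to $u_0$, the tensor $2\m$ in \eqref{eq:pi} equals $u_1|_{T\S}$, and $\na\cdot\bar h|_\S$ equals $-\bar u_1(\nu,\cdot)$.
For $x=(\h,\m)$, the three conditions on $\S$ therefore read
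\[
 \rho(u_0)=(\h,0),\qquad\rho(u_1)=(2\m,0)+Du_0,
\]
where $D$ is a first order operator on $\S$.
They determine $(u_0,u_1)\in H^k_c\times H^{k-1}_c$ as a stepwise continuous function of $x$.
Now apply Theorem~\ref{thm:wave}.
\end{proof}

\begin{prop}[Existence]\label{prop:ex}
$S(\ID^k)\subset\Sol^k$.
\end{prop}
\begin{proof}
Let $x\in\ID^k$, $h=Sx$ and $W=\na\cdot\bar h\in CH^{k-1}_{sc}$.
Then $2D\Ric(h)=\L_Wg$ by \eqref{eq:DRic}, and hence $\na^*\na W=0$ by \eqref{eq:ids}.
On $\S$ we have $W=0$, so \eqref{eq:normal} and \eqref{eq:GC} give
\[
 \na_\nu W=2\,\overline{D\Ric(h)}(\nu,\cdot)=0.
\]
By Theorem~\ref{thm:wave}, $W=0$.
\end{proof}

\subsection{Uniqueness modulo gauge}\label{sec:un}

\begin{prop}[Uniqueness]\label{prop:un}
If $h\in\Sol^k$ and $\pi(h)=0$, then $h\in\G^k$.
\end{prop}
\begin{proof}
Theorem~\ref{thm:wave} provides $V\in CH^k_{sc}$ with
\[
 \na^*\na V=-\na\cdot\bar h,\qquad V|_\S=0,\qquad\na_\nu V|_\S=\bar h(\nu,\cdot)|_\S.
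\]
Put $h':=h-\L_Vg\in CH^{k-1}_{sc}$.
By \eqref{eq:ids}, we have $\na\cdot\overline{h'}=0$ and $D\Ric(h')=0$, so $\Box_Lh'=0$.
Moreover, $\pi(h')=0$ by Lemma~\ref{le:Q}, and $\overline{h'}(\nu,\cdot)|_\S=0$ by \eqref{eq:normal}.
Lemma~\ref{le:S}, with index $k-1$, shows that $h'=0$.

Thus $\L_Vg=h\in CH^k_{sc}$, and \eqref{eq:second} gives $\na^2V\in CH^{k-1}_{sc}$.
Applying Lemma~\ref{le:gain} to $\na V$ and then to $V$, we obtain $V\in CH^{k+1}_{sc}$.
\end{proof}

\subsection{Generalised inverses on the Cauchy hypersurface}\label{sec:gi}

This subsection is needed only for closedness and the LF-property.
A \emph{generalised inverse} of a stepwise continuous map $P$ is a stepwise continuous map $P^-$ with $PP^-P=P$.
In that case $PP^-$ is a projection onto $\im(P)$, and $1-P^-P$ is a projection onto $\ker(P)$.

\begin{prop}\label{prop:gi}
Let $A$ be of Korn type, with formal adjoint $A^*$.
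Then both
\[
 A:H^{k+1}_c\to H^k_c\times H^{k-1}_c
 \qquad\text{and}\qquad
 A^*:H^{k-1}_c\times H^k_c\to H^{k-2}_c
\]
have generalised inverses.
\end{prop}

We first invert $A$ on a ball, up to an error of finite rank.
We then show that a locally finite sum of such errors can be removed.

\begin{lemma}\label{le:local}
Let $A$ be of Korn type, and let $B\subset\S$ be an open coordinate ball whose closure lies in the chart.
There are an operator $T_B$, bounded from $H^s(B)\times H^{s-1}(B)$ to $H^{s+1}(B)$ for every $s\in\R$, and finitely many $a_i\in C^\infty(B)$ and $b_i\in C_c^\infty(B)$, such that
\[
 T_BAu=u-\sum_iu[b_i]\,a_i\qquad\text{for all }u\in H^{s+1}(B),\ s\in\R.
\]
\end{lemma}
\begin{proof}
Write $u=(N,\beta)$ in coordinates, with $\beta$ regarded as a one-form, and put $e_{ij}=\partial_i\beta_j+\partial_j\beta_i$.
The first component of $Au$ is $e_{ij}$ up to order zero, and the second is $\partial_i\partial_jN$ up to order one.
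Since $2\partial_i\partial_j\beta_l=\partial_ie_{jl}+\partial_je_{il}-\partial_le_{ij}$, it follows that
\[
 \partial_i\partial_ju=D_{ij}Au+E_{ij}u.
\]
Here $D_{ij}$ has order one in the first component and order zero in the second, $E_{ij}$ has order at most one, and all coefficients are smooth on $\overline B$.
Using Theorem~\ref{thm:poincare} twice, we get $u=T_0Au+Cu$, where
\[
 T_0:=\sum_{i,j}R_iR_jD_{ij},\qquad
 Cu:=u[\theta]+\sum_iR_i\big((\partial_iu)[\theta]\big)+\sum_{i,j}R_iR_jE_{ij}u.
\]
The operator $T_0$ has the mapping property required of $T_B$, and $C:H^s(B)\to H^{s+1}(B)$ is bounded for all $s$.

In particular, $C$ is compact on $L^2(B)$.
We may thus write
\[
 Cu=Zu+\sum_iu[b_i]\,c_i,
\]
with finitely many $b_i,c_i\in C_c^\infty(B)$ and with $Z$ of norm less than one on $L^2(B)$.
Like $C$, the operator $Z$ gains one derivative on every $H^s(B)$.
For an integer $m\geq|s|$, the expression
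\[
 1+Z+\dots+Z^{2m-1}+Z^m(1-Z)^{-1}Z^m,
\]
with the inverse taken on $L^2(B)$, is therefore bounded on $H^s(B)$, and it inverts $1-Z$ there.
The lemma follows with $T_B:=(1-Z)^{-1}T_0$ and $a_i:=(1-Z)^{-1}c_i$.
\end{proof}

\begin{lemma}\label{le:correct}
Let $\mathcal U$ and $\mathcal W$ be finite products of spaces $H^s_c$, and let $P:\mathcal U\to\mathcal W$ and $T:\mathcal W\to\mathcal U$ be stepwise continuous.
Assume that the image of $P-PTP$ lies in the linear span of a family of sections whose supports are locally finite.
Then $P$ has a generalised inverse.
\end{lemma}
\begin{proof}
Put $P':=P-PTP$ and $W:=\im(P')$.
Let $0=\mathcal W_0\subset\mathcal W_1\subset\cdots$ be steps exhausting $\mathcal W$.
Each $W\cap\mathcal W_l$ is finite dimensional.
Indeed, its elements are determined by their restrictions to a fixed relatively compact open set, and only finitely many of the supports meet that set.

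Choose a linear map $\sigma:W\to\mathcal U$ with $P'\sigma=1$, with no continuity required.
We extend $\sigma$ to a linear map $U:\mathcal W\to\mathcal U$ that is continuous and of finite rank on each $\mathcal W_l$.
Suppose that $U$ has been constructed on $\mathcal W_l$ and agrees with $\sigma$ on $W\cap\mathcal W_l$.
Extend it by $\sigma$ to $\mathcal W_l+(W\cap\mathcal W_{l+1})$.
The extension is continuous and of finite rank, because $\mathcal W_l$ is closed and of finite codimension in this sum.
The Hahn--Banach theorem extends it to $\mathcal W_{l+1}$, which completes the induction.

Now $U$ is stepwise continuous and $P'UP'=P'$.
Hence
\[
 P^-:=T+(1-TP)\,U\,(1-PT)
\]
satisfies $PP^-P=PTP+P'UP'=P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gi}]
Take a locally finite cover of $\S$ by balls $B_j$ as in Lemma~\ref{le:local} and a partition of unity $\chi_j\in C_c^\infty(B_j)$.
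Define
\[
 Tf:=\sum_j\chi_jT_{B_j}(f|_{B_j}).
\]
For every $s\in\R$, the $j$-th summand maps $H^s_{loc}\times H^{s-1}_{loc}$ continuously to $H^{s+1}_{\overline{B_j}}$, and it only depends on $f|_{B_j}$.
Its adjoint therefore maps $H^{-s-1}_{loc}$ continuously to $H^{-s}_{\overline{B_j}}\times H^{1-s}_{\overline{B_j}}$, and it also only depends on the restriction to $B_j$.
A compact set meets finitely many $B_j$, so
\[
 T:H^k_c\times H^{k-1}_c\to H^{k+1}_c
 \qquad\text{and}\qquad
 T^*:H^{k-2}_c\to H^{k-1}_c\times H^k_c
\]
are stepwise continuous for all $k\in\R$.
The operators and the supports involved do not depend on $k$, so the same holds for $k=\infty$.

By Lemma~\ref{le:local}, we have $TA=1-F$, where $Fu=\sum_iu[b_i]\,a_i$ for families $(a_i)$ and $(b_i)$ in $C_c^\infty(\S)$ with locally finite supports.
Taking adjoints gives $A^*T^*=1-F^*$, where $F^*v=\sum_iv[a_i]\,b_i$.
Hence
\[
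 A-ATA=AF\qquad\text{and}\qquad A^*-A^*T^*A^*=F^*A^*
\]
take values in the span of the $Aa_i$ and of the $b_i$, respectively.
Lemma~\ref{le:correct} applies in both cases.
\end{proof}

\subsection{Continuous dependence on initial data}

We can now prove the main theorem.

\begin{thm}[Well-posedness]\label{thm:main}
Let $k\in\R\cup\{\infty\}$.
The subspaces $\GP^k\subset\ID^k$ and $\G^k\subset\Sol^k$ are closed.
Assigning to initial data a solution that induces them gives a well-defined map
\[
 \mathrm{Solve}^k:\ID^k/\GP^k\to\Sol^k/\G^k,
\]
which is an isomorphism of locally convex topological vector spaces.
Both quotients are LF-spaces.
\end{thm}
\begin{proof}
\emph{The isomorphism.}
By Lemma~\ref{le:S} and Proposition~\ref{prop:ex}, the maps
\[
 S:\ID^k\to\Sol^k\qquad\text{and}\qquad\pi:\Sol^k\to\ID^k
\]
are continuous and satisfy $\pi S=1$.
Proposition~\ref{prop:un} then gives $h-S\pi(h)\in\G^k$ for every $h\in\Sol^k$.
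In particular, $S(\GP^k)=S\pi(\G^k)\subset\G^k$, while $\pi(\G^k)=\GP^k$ by definition.
Thus $S$ and $\pi$ induce continuous, mutually inverse maps between the quotients.
The map induced by $S$ is $\mathrm{Solve}^k$.

\emph{The topology of the quotients.}
Consider the isomorphism
\[
 I:\X^k\to H^{k-1}_c\times H^k_c,\qquad I(\h,\m):=\big(-\tfrac12\tau\m,\ \tau\h\big).
\]
By \eqref{eq:DPhi}, the operator $D\Phi\circ I^{-1}$ sends $(p,q)$ to $(\dv\dv q,-2\dv p)$, up to terms of order zero in $p$ and of order at most one in $q$.
It is therefore the formal adjoint of an operator of Korn type.
By Proposition~\ref{prop:gi}, both $D\Phi:\X^k\to H^{k-2}_c$ and $Q:H^{k+1}_c\to\X^k$ have generalised inverses.
Define
\[
 \Pi:=(1-QQ^-)(1-D\Phi^-D\Phi):\X^k\to\X^k.
\]
The right factor is a projection onto $\ID^k$.
By \eqref{eq:GP}, the left factor is a projection that has kernel $\GP^k$ and preserves $\ID^k$.
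Hence $\Pi$ is a stepwise continuous projection onto a subspace $\Gamma\subset\ID^k$, and
\[
 \ID^k\cap\ker(\Pi)=\GP^k.
\]
It follows that $\GP^k$ is closed, and so is $\G^k$, which is its preimage under $\pi:\Sol^k\to\ID^k$.
Moreover, $\Pi$ and the inclusion $\Gamma\subset\ID^k$ induce mutually inverse continuous maps between $\ID^k/\GP^k$ and $\Gamma$.

It remains to see that $\Gamma$ is an LF-space.
Since $\Gamma=\ker(1-\Pi)$, its intersections with the steps of $\X^k$ are Fr\'echet spaces.
Let $\Gamma_{\mathrm{ind}}$ be their strict inductive limit.
The identity $\Gamma_{\mathrm{ind}}\to\Gamma$ is continuous.
Its inverse is the restriction of $\Pi:\X^k\to\Gamma_{\mathrm{ind}}$, which is stepwise continuous and hence continuous.
Thus $\Gamma=\Gamma_{\mathrm{ind}}$.
\end{proof}

\begin{remark}
The proof gives the topological direct sum $\ID^k=\GP^k\oplus\Gamma$, with no assumption on the topology of $\S$ or on the Killing fields of $M$.
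If $\S$ is compact and $k$ is finite, then $\Gamma$ is a closed subspace of a Hilbert space, so both quotients carry a Hilbert space structure.
\end{remark}

\section{The linearised constraints on closed scalar flat manifolds}\label{sec:split}

In this section, $(\S,\g)$ is a closed connected Riemannian manifold of dimension $n\geq2$ with $\Scal(\g)=0$.
We write $r:=\Ric(\g)$, which is trace free and divergence free, and $\Delta:=-\dv d$.
For $k\in\R\cup\{\infty\}$, put
\begin{align*}
 \Gamma_1^k&:=\{\h\in H^k(\S,S^2\S)\mid\Delta\tr_\g\h=\g(r,\h),\ \dv\h=0\},\\
 \Gamma_2^k&:=\{\m\in H^k(\S,S^2\S)\mid\Delta\tr_\g\m=-\g(r,\m),\ \dv\tau\m=0\}.
\end{align*}
Pairs in $\Gamma_1^k\times\Gamma_2^{k-1}$ are the solutions of the linearised constraints at $(\g,0)$ in Moncrief's gauge \cite{Mon75}.
Let $\widehat H^k$ be the space of functions $\phi\in H^k$ with $\phi[1]=0$.
On $H^{k+1}(\S,T^*\S)$, define
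\[
 \L\omega:=\L_\omega\g,\qquad L\omega:=\L\omega-\tfrac2n(\dv\omega)\g.
\]
The following is \cite[Thm.~5.2]{LP18}, written as a direct sum.

\begin{thm}\label{thm:split}
For $j=1,2$ and $k\in\R\cup\{\infty\}$,
\[
 H^k(\S,S^2\S)=\Gamma_j^k\oplus\im(L)\oplus\R r\oplus\widehat H^k\g.
\]
\end{thm}

The idea is to solve the scalar equation first and to fix the gauge afterwards, so that no coupled system appears.

\begin{proof}
Put $Z_0:=\R r\oplus\widehat H^k\g$ and $Z:=\im(L)\oplus Z_0$.
These sums are direct, as one sees by taking the trace and by pairing with $r$.
Note that $\tau Z=Z$, and that $Z=\im(\L)+Z_0$ because $\dv\omega\in\widehat H^k$.

Let $\ell(a):=\dv\dv\tau a-\g(r,a)$ be the linearised scalar curvature.
Given $a\in H^k$, the equation $\ell(cr+\phi\g)=\ell(a)$ reads
\[
 (n-1)\Delta\phi-c|r|^2=\ell(a).
\]
It has a solution $\phi\in\widehat H^k$, necessarily unique, if and only if $c\int_\S|r|^2=a[r]$.
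This condition can always be met, and it determines $cr$.
Hence
\begin{equation}\label{eq:s1}
 H^k=\ker(\ell)\oplus Z_0.
\end{equation}

Let $\sigma=1$ if $j=1$ and $\sigma=\tau$ if $j=2$.
The operator $P:=\sigma\L$ has injective symbol, and $P^*=-2\dv\sigma$.
This gives the Berger--Ebin splitting $H^k=\im(P)\oplus\ker(P^*)$, see \cite{BE69}.
It holds for every $k$: the operator $P^*P$ is elliptic and formally self-adjoint with kernel $\ker(P)$, so $P^*P\omega=P^*a$ has a solution $\omega\in H^{k+1}$, unique modulo $\ker(P)$.
Applying $\sigma^{-1}$, we get $H^k=\im(\L)\oplus\ker(\dv\sigma^2)$.
Since $\ell(\L\omega)=\g(\omega,d\,\Scal(\g))=0$, this restricts to a splitting of $\ker(\ell)$.
Together with \eqref{eq:s1}, it yields
\[
 H^k=\big(\ker(\ell)\cap\ker(\dv\sigma^2)\big)\oplus Z.
\]
Now apply $\sigma$, which preserves $Z$.
For $j=1$, the first summand is $\Gamma_1^k$, because $\ell(a)=\dv\dv a+\Delta\tr_\g a-\g(r,a)$.
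For $j=2$, put $\m=\tau a$.
The condition $\dv\tau^2a=0$ becomes $\dv\m=d\,\tr_\g\m$, and under this condition
\[
 \ell(a)=\dv\dv\m-\g(r,\m)=-\Delta\tr_\g\m-\g(r,\m).
\]
Thus $\tau$ maps the first summand onto $\Gamma_2^k$.
\end{proof}

\appendix
\section{Two results on linear operators}\label{app}

\subsection{Linear wave equations}

We use the setting of Section~\ref{sec:spaces}.

\begin{thm}\label{thm:wave}
Let $P$ be $\na^*\na$ plus lower order terms, acting on a tensor bundle over $M$.
Let $k\in\R\cup\{\infty\}$ and let $K\subset\S$ be compact.
For $(u_0,u_1,f)\in H^k_K\times H^{k-1}_K\times CH^{k-1}_{J(K)}$, there is a unique $u\in CH^k_{sc}$ with
\[
 Pu=f,\qquad u|_\S=u_0,\qquad\na_\nu u|_\S=u_1.
\]
It lies in $CH^k_{J(K)}$, and for $f=0$ it depends continuously on $(u_0,u_1)$.
\end{thm}

For finite $k$, B\"ar and Tagne Wafo \cite[Thm.~13 and Rmk.~16]{BTW15} prove existence, uniqueness, continuous dependence and the support property in $C^0(t(M),H^k_{loc})\cap C^1(t(M),H^{k-1}_{loc})$.
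The equation expresses $\partial_t^2u$ through $f$, at most one spatial derivative of $\partial_tu$ and at most two spatial derivatives of $u$.
Differentiating it in $t$ gives $\partial_t^ju\in C^0(t(M),H^{k-j}_{loc})$ by induction on $j$, with continuous dependence.
The case $k=\infty$ follows by applying this for all finite $k$.

\subsection{The averaged Poincar\'e integral}

For an open ball $B\subset\R^n$, let $H^s(B)$ be the space of restrictions to $B$ of elements of $H^s(\R^n)$, with the quotient norm.
Fix $\theta\in C_c^\infty(B)$ with integral one.
The next result is due to Costabel and McIntosh \cite[Sec.~3.2 and Cor.~3.4]{CM10}.

\begin{thm}\label{thm:poincare}
The operators
\[
 R_if(x):=\int_B\theta(y)\,(x_i-y_i)\int_0^1f\big(y+\lambda(x-y)\big)\,d\lambda\,dy
\]
extend to bounded maps $H^s(B)\to H^{s+1}(B)$ for all $s\in\R$.
Every $f\in H^s(B)$ satisfies
\[
 f=f[\theta]+\sum_{i=1}^nR_i\partial_if.
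\]
\end{thm}

The identity is the fundamental theorem of calculus on the segment from $y$ to $x$, averaged over $y$.

\end{document}
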